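\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{exmp}{Example}[section]
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{\mathsf q}
\newcommand{\p}{\mathsf p}

\begin{document}
\title{How many rational solutions does the multi-time Painlev\'e V system have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For special parameters the Painlev\'e V equation has two rational solutions. We determine the corresponding degeneracy for the Jimbo--Miwa--M\^ori--Sato system with $m+n$ times, of which Painlev\'e V is the case $m=n=2$.

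For all $m,n$ and all complex parameters, the rational solutions correspond one-to-one to the spanning trees of $K_{m,n}$ that satisfy an explicit condition on paths of three edges. The only exception is the Umemura family, which occurs for $m=n=2$ alone.

Each tree carries an elementary seed from which its solution is generated. For non-resonant positive integer parameters the solutions are indexed by the vertices of a transportation polytope and are all specializations of one determinant. For $m=2$ we find the sharp upper bound for the degeneracy.
\end{abstract}

\section{Background and Introduction}

Our setting is the multi-time extension of the Painlev\'e V (PV) equation with Hamiltonian one-form
\begin{equation}
\begin{split}
H={}&\sum_{a,i}Q_{ai}P_{ia}\,d(u_at_i)-\sum_{a<b}(QP)_{ab}(QP)_{ba}\,d\log(u_a-u_b)\\
&-\sum_{i<j}(PQ)_{ij}(PQ)_{ji}\,d\log(t_i-t_j)
\end{split}
\end{equation}
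and Hamilton equations
\begin{equation}
dQ_{ai}=\partial H/\partial P_{ia},\qquad dP_{ia}=-\partial H/\partial Q_{ai}.
\label{ham}
\end{equation}
The indices $a,b$ run over a set $A$ of size $m$, the indices $i,j$ run over a disjoint set $I$ of size $n$, and $u_a,t_i$ are the times. These are the Jimbo--Miwa--M\^ori--Sato equations with rank one residues \cite{JMMS,Harnad,Boalch}. They govern isomonodromic deformations of a rank $m$ linear system with $n$ simple poles and one singularity of Poincar\'e rank one. The parameters are the conserved quantities
\begin{equation}
\kappa_a=\sum_iQ_{ai}P_{ia},\qquad \theta_i=\sum_aQ_{ai}P_{ia},\qquad \sum_a\kappa_a=\sum_i\theta_i .
\label{margins}
\end{equation}
For $m=n=2$ one obtains PV, and for $m=2$ the degenerate Garnier system $G(1,\dots,1,2)$.

Kitaev, Law and McLeod \cite{KLM} classified the rational solutions of PV and found that at most two of them share their parameters. Clarkson and Dunning \cite{CD} expressed such pairs through generalised Laguerre polynomials. Aratyn, Gomes, Lobo and Zimerman \cite{AGLZ1,AGLZ2} generated pairs from seed solutions, obtained families of parameters with this degeneracy, and traced it to B\"acklund transformations that diverge on the seed. Beyond PV, Suzuki \cite{Suzuki} constructed rational solutions of $G(1,\dots,1,2)$. Diarra and Loray \cite{DL} proved a structure theorem for algebraic solutions of irregular Garnier systems, with a complete list for two independent variables. All these results concern linear systems of rank two. We know of no earlier classification for $m,n\ge3$, and of no count valid for all $n$ when $m=2$. Here we give both, for all parameters.

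We first say what is counted. Let $V=A\sqcup I$ and put
\begin{equation}
\gamma_{ai}=Q_{ai},\quad \gamma_{ia}=P_{ia},\quad
\gamma_{ab}=\frac{(QP)_{ab}}{u_a-u_b},\quad
\gamma_{ij}=\frac{(PQ)_{ij}}{t_j-t_i}.
\label{gamma}
\end{equation}
Equations \eqref{ham} are invariant under constant rescalings $\gamma_{vw}\to c_v\gamma_{vw}/c_w$. To remove them, fix a \emph{root} $o\in V$ and consider \emph{rooted} solutions, those with $\gamma_{vo}\not\equiv0$ for all $v\ne o$. The dependent variables are then
\begin{equation}
\gamma_{vw}\gamma_{wo}/\gamma_{vo}\qquad(\text{with }\gamma_{oo}=1).
\label{normalized}
\end{equation}
A \emph{rational solution} is a rooted solution whose variables \eqref{normalized} lie in $\K=\C(u,t)$. Two solutions with the same variables \eqref{normalized} are identified. For $m=n=2$ this is exactly the setting of \cite{AGLZ1}, as shown in subsection \ref{sec:PV}.

The parameters are \emph{resonant} if $\sum_{a\in S}\kappa_a=\sum_{i\in S}\theta_i$ for some proper nonempty $S\subset V$. For non-resonant parameters every solution is rooted, and the choice of root is immaterial.

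Let $T$ be a spanning tree of the complete bipartite graph on $A$ and $I$. Its \emph{flow} is the unique matrix $f=(f_{ai})$ supported on the edges of $T$ with row sums $\kappa_a$ and column sums $\theta_i$. For resonant parameters an edge of $T$ may have zero flow. We count this zero as a positive integer if the end of the edge farther from the root lies in $I$, and as a negative integer otherwise. This amounts to reading signs after an infinitesimal shift $\theta_i\to\theta_i+\varepsilon$, $\kappa_a\to\kappa_a-\varepsilon$ at all vertices other than the root.

We call $T$ \emph{admissible} if, for every path of three edges $e_1,e_2,e_3$ in $T$,
\begin{equation}
f_{e_1},\ -f_{e_2},\ f_{e_3}\quad\text{include both a positive integer and a negative integer.}
\label{adm}
\end{equation}

\begin{theor}\label{main}
Let $m,n\geq1$ and let $\kappa_a,\theta_i$ be complex numbers with equal sums.
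\begin{enumerate}
\item[(a)] Each admissible tree determines a rational solution, and distinct trees determine distinct solutions. The solution is obtained from the seed \eqref{seed} by finitely many shift operators. It satisfies $Q_{ai}P_{ia}\to f_{ai}$ as the times go to infinity along a general ray.
\item[(b)] If $(m,n)\ne(2,2)$ there are no other rational solutions. If $m=n=2$, the others are the rational PV solutions with $q/z\to\frac12$ and $p/z\to\frac12$ at infinity.
\end{enumerate}
\end{theor}

The exceptional solutions in (b) form the known Umemura family. They are the B\"acklund images of $q=p=z/2$, and each is the only rational solution for its parameters \cite{KLM,MOK,AGLZ1}. Thus degeneracy occurs precisely when at least two trees are admissible, and it equals the number of such trees.

In section \ref{sec:model} we relate the model to PV, introduce shift operators and seeds, and prove part (a). In section \ref{sec:conditions} we prove part (b). Section \ref{sec:degeneracy} contains counts, closed expressions and examples. Section \ref{sec:discussion} has concluding remarks.

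\section{The Hamiltonian model, its shift operators and seed solutions}
\label{sec:model}

\subsection{Darboux form of the equations}

Write $x_a=u_a$, $x_i=t_i$ and $\partial_v=\partial/\partial x_v$. Set $\hat u_a=u_a$, $\hat t_i=t_i$ and $\hat u_i=\hat t_a=0$. The Hamilton equations are equivalent to
\begin{gather}
\partial_r\gamma_{vw}=\gamma_{vr}\gamma_{rw}\qquad(r,v,w\text{ distinct}),\label{darboux}\\
\sum_i\partial_i\gamma_{vw}=(\hat u_v-\hat u_w)\gamma_{vw},\qquad
\sum_a\partial_a\gamma_{vw}=(\hat t_w-\hat t_v)\gamma_{vw}.\label{transl}
\end{gather}
For $\gamma_{ai}$ and $\gamma_{ia}$ these are \eqref{ham} in components. For $\gamma_{ab}$ and $\gamma_{ij}$ they follow on differentiating $QP$ and $PQ$, and conversely they contain the definitions \eqref{gamma}.

We speak of an \emph{arrow} $v\to w$ when $\gamma_{vw}\not\equiv0$. By \eqref{darboux}, arrows $v\to r\to w$ with $v\neq w$ force an arrow $v\to w$. If a solution is not rooted, the set $S$ of vertices $v\ne o$ with no arrow to $o$ therefore has no outgoing arrows. Then \eqref{margins} shows that the parameters are resonant, as claimed above.

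Put $F_{vw}=\gamma_{vw}\gamma_{wv}$. By \eqref{darboux}, $\partial_rF_{vw}$ is symmetric in the three distinct indices $r,v,w$. For $\E=\sum_au_a\partial_a$ we find
\begin{equation}
\E Q_{ai}=(u_at_i+\kappa_a)Q_{ai}-(QPQ)_{ai},\qquad
\E P_{ia}=-(u_at_i+\kappa_a)P_{ia}+(PQP)_{ia}.
\label{euler}
\end{equation}
The same holds for $\E'=\sum_it_i\partial_i$ with $\theta_i$ in place of $\kappa_a$. Hence
\begin{equation}
(\E-\E')\gamma_{vw}=\text{const}\cdot\gamma_{vw},\qquad
(\E-\E')F_{ab}=-2F_{ab},\qquad(\E-\E')F_{ij}=2F_{ij}.
\label{homog}
\end{equation}

For $h\in\K$ let $\deg h$ be the total degree of the numerator minus that of the denominator, with $\deg0=-\infty$. Then $\deg\partial_rh\le\deg h-1$, and $h$ has an expansion in homogeneous rational components of decreasing degree. We shall use the following consequence of \eqref{transl} and \eqref{homog}.

\begin{enumerate}
\item[$(*)$] For an arrow $v\to w$, the derivatives $\partial_v\log\gamma_{vw}$ and $\partial_w\log\gamma_{vw}$ are linear combinations of the $\partial_r\log\gamma_{vw}$, $r\ne v,w$, with coefficients in $\K$ of degree $\le0$, plus an element of $\K$ of degree $\le1$.
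\end{enumerate}
If $v,w$ lie in different parts of $V$, this is \eqref{transl}. Otherwise \eqref{transl} and \eqref{homog} give two linear equations for the two derivatives, with determinant $\pm(x_v-x_w)$.

A \emph{gauge} for a solution is a set of nonzero functions $g_v$ such that
\[
\mu_v^r=\partial_r\log g_v\in\K,\qquad \tilde\gamma_{vw}=g_v^{-1}\gamma_{vw}\,g_w\in\K .
\]
A rooted solution with a gauge is rational. Conversely, a rational solution has the gauge $g_v=\gamma_{vo}$, by \eqref{darboux} and $(*)$.

\subsection{The PV equation}
\label{sec:PV}

Let $A=\{a,b\}$, $I=\{i,j\}$ and $o=b$. With $S=(QP)_{ab}$ define
\[
\q=\frac{Q_{ai}P_{ib}}{S},\qquad L_i=\frac{SP_{ia}}{P_{ib}},\qquad L_j=\frac{SP_{ja}}{P_{jb}},\qquad \p=L_j-L_i .
\]
Then $F_{ai}=\q L_i$ and $F_{aj}=(1-\q)L_j$, so that $L_i=\kappa_a-\p(1-\q)$ and $L_j=\kappa_a+\p\q$. Together with \eqref{margins}, the free variables $\q,\p$ determine all of \eqref{normalized}. By \eqref{transl} and \eqref{homog} they depend only on $\xi=(u_a-u_b)(t_i-t_j)$. With $\Theta=\theta_i+\theta_j$, equations \eqref{euler} become
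\begin{equation}
\xi\q'=\q(1-\q)(\xi-2\p)+\Theta\q-\theta_i,\qquad
\xi\p'=\p(\xi-\p)(2\q-1)-\Theta\p+\kappa_a\xi .
\label{PV}
\end{equation}
The substitution
\begin{equation}
\xi=-\frac{z^2}{2},\quad q=z\q,\quad p=-\frac{2\p}{z},\quad
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(-2\theta_i,\,2\kappa_a,\,-2\theta_j,\,2+2\kappa_b)
\label{dict}
\end{equation}
turns \eqref{PV} into the Hamilton equations of \cite{AGLZ1},
\begin{equation}
\begin{split}
zq_z&=-q(q-z)(2p-z)+(1-\alpha_1-\alpha_3)q+\alpha_1z,\\
zp_z&=p(p-z)(2q-z)-(1-\alpha_1-\alpha_3)p+\alpha_2z .
\end{split}
\label{PVqp}
\end{equation}
Our rational solutions are those for which $q/z$ and $p/z$ are rational in the PV variable $z^2$.

\subsection{Shift operators}

To an arrow $v\to w$, called the pivot, is attached the classical Laplace transformation of \eqref{darboux}; see \cite[Section 3]{DMMMS}. For distinct $r,s\notin\{v,w\}$ it reads
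\begin{equation}
\begin{gathered}
\gamma'_{wv}=\frac1{\gamma_{vw}},\qquad
\gamma'_{rv}=\frac{\gamma_{rw}}{\gamma_{vw}},\qquad
\gamma'_{wr}=-\frac{\gamma_{vr}}{\gamma_{vw}},\qquad
\gamma'_{rs}=\gamma_{rs}-\frac{\gamma_{rw}\gamma_{vs}}{\gamma_{vw}},\\
\gamma'_{vr}=-\gamma_{vw}\,\partial_v\frac{\gamma_{vr}}{\gamma_{vw}},\qquad
\gamma'_{rw}=\gamma_{vw}\,\partial_w\frac{\gamma_{rw}}{\gamma_{vw}},\qquad
\gamma'_{vw}=\gamma_{vw}\,(F_{vw}-\partial_v\partial_w\log\gamma_{vw}).
\end{gathered}
\label{laplace}
\end{equation}
It maps solutions of \eqref{darboux} to solutions of \eqref{darboux}. It also preserves \eqref{transl}, because the eigenvalues of $\gamma_{vr}/\gamma_{vw}$ in \eqref{transl} do not involve $x_v$, those of $\gamma_{rw}/\gamma_{vw}$ do not involve $x_w$, and all eigenvalues are linear. Multiplying out, we get for every pair $r\ne s$ in $V$
\begin{equation}
F'_{rs}=F_{rs}-\partial_r\partial_s\log\gamma_{vw}.
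\label{toda}
\end{equation}

For a spanning tree $T$ define quadratic forms $G_v$ by $G_o=0$ and $G_a-G_i=u_at_i$ on the edges of $T$. If $r$ is an interior vertex of the tree path from $v$ to $w$, then $\partial_r(G_v-G_w)$ is, up to sign, the difference of the times of its two neighbours on the path. In particular it is nonzero.

We say that a solution has \emph{type} $(T,f)$, where $f$ is a constant matrix supported on $T$, if it has a gauge with
\[
\deg(\mu^r_v-\partial_rG_v)\le0,\qquad \deg(F_{ai}-f_{ai})<0
\]
for all indices. Then $f$ is the flow of $T$ for the parameters of the solution. For a rooted solution, $\gamma_{vo}$ determines $G_v$, so the solution determines $T$.

\begin{lem}\label{shift}
Let a solution have type $(T,f)$, and let the pivot $v\to w$ lie on an edge $e$ of $T$. The transformed solution has type $(T,f')$, where $f'$ differs from $f$ only on $e$. There $f'_e=f_e+1$ if $v\in I$, and $f'_e=f_e-1$ if $v\in A$. Every arrow on another edge of $T$ remains an arrow.
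\end{lem}

\begin{proof}
By \eqref{laplace} the same $g_v$ form a gauge for $\gamma'$. Since $G_v-G_w=\pm x_vx_w$, the claim about $f'$ follows from \eqref{toda}.

Let $r\to s$ be an arrow on another edge. If $s=v$ or $r=w$, then $\gamma'_{rs}\not\equiv0$ by transitivity of arrows. If $r=v$, then $\gamma'_{vs}/\gamma_{vs}=\partial_v\log(\gamma_{vw}/\gamma_{vs})$ has the nonzero leading term $\partial_v(G_s-G_w)$. The case $s=w$ is similar.

Now let the edges be disjoint. We must show that $R=\gamma_{rw}\gamma_{vs}/(\gamma_{rs}\gamma_{vw})$ is not $1$, and may assume $R\neq0$. If $e$ lies on the side of $r$, then $r$ is interior to the tree path from $v$ to $s$. By \eqref{darboux},
\[
R=\partial_r\log\gamma_{vw}\big/\partial_r\log\gamma_{vs}.
\]
The numerator has degree $\le0$ and the denominator has degree $1$, so $R\ne1$. If $e$ lies on the side of $s$, use $R=\partial_s\log\gamma_{vw}/\partial_s\log\gamma_{rw}$ instead.
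\end{proof}

\subsection{Seed solutions and their orbits}

Let $T$ be admissible with flow $f$. On an edge $\{a,i\}$ of $T$ draw only $i\to a$ if $f_{ai}$ is a positive integer, only $a\to i$ if it is a negative integer, and both otherwise. Edges of zero flow then point towards the root. Condition \eqref{adm} says exactly that the drawing has no directed path through four distinct vertices.

Let $f^0$ be obtained from $f$ by replacing its integer entries by $0$. Choose constants $q_{ai},p_{ia}$ that are nonzero exactly for the drawn arrows and satisfy $q_{ai}p_{ia}=f^0_{ai}$. The seed is
\begin{equation}
Q_{ai}=q_{ai}\Phi_{ai},\quad P_{ia}=\frac{p_{ia}}{\Phi_{ai}},\quad
\Phi_{ai}=e^{u_at_i}\prod_{b\ne a}(u_a-u_b)^{-f^0_{bi}}\prod_{j\ne i}(t_i-t_j)^{-f^0_{aj}} .
\label{seed}
\end{equation}
In \eqref{ham} all cubic terms with four distinct indices vanish. What remains is $dQ_{ai}=Q_{ai}\,d\log\Phi_{ai}$ and $dP_{ia}=-P_{ia}\,d\log\Phi_{ai}$. So the seed is a solution. It has type $(T,f^0)$, with $g_a/g_i=\Phi_{ai}$ on the edges of $T$.

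\begin{proof}[Proof of Theorem \ref{main}(a)]
For each edge $e$ with integer flow, apply \eqref{laplace} $|f_e|$ times with the drawn arrow on $e$ as pivot. By Lemma \ref{shift} the arrows on the other edges survive. The pivot itself survives because $F_e$ acquires a nonzero limit. Every step is therefore defined, and the result has type $(T,f)$.

Each edge of $T$ now carries the arrow towards the root. The solution is thus rooted, and it is rational because it has a gauge. It determines $T$, so distinct trees give distinct solutions.
\end{proof}

\section{Derivation of conditions for rationality}
\label{sec:conditions}

Fix a rational solution and a gauge. Given real numbers $d_v$, put $\deg\gamma_{vw}=\deg\tilde\gamma_{vw}+d_v-d_w$. Let $\rho$ be the largest mean degree of a directed cycle of arrows, with $\rho=0$ if there is no cycle. It does not depend on the $d_v$. No cycle has positive weight for the weights $\deg\gamma_{vw}-\rho$, so we can choose the $d_v$ such that
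\begin{equation}
\deg\gamma_{vw}\le\rho\quad\text{for all }v\neq w.
\label{balanced}
\end{equation}
We treat $\rho\ge1$ and $\rho<1$ separately.

\subsection{Solutions that grow at infinity}

The leading terms of such a solution will define a rational curve. The next lemma shows that this curve can rarely depend rationally on the times.

\begin{lem}\label{curve}
Let $\zeta_v$, $v\in V$, be distinct points of $\mathbb P^1(\K)$. Let $X,Y\in\K(\zeta)$ have only simple poles, those of $X$ being the $\zeta_a$ and those of $Y$ the $\zeta_i$. If
\begin{equation}
X(\zeta_i)=t_i,\quad dX(\zeta_i)=0,\qquad Y(\zeta_a)=u_a,\quad dY(\zeta_a)=0
\label{XY}
\end{equation}
for all $i$ and $a$, then $m=n=2$.
\end{lem}

\begin{proof}
Counting critical points gives $n\le2m-2$ and $m\le2n-2$. Two equalities mean $m=n=2$. By symmetry, suppose that $m<2n-2$.

By \eqref{XY} the form $Y\,dX$ has no residues. So $Y\,dX=d\phi$, where $\phi$ has poles only at the $\zeta_a$ and $\phi-u_aX$ is regular at $\zeta_a$. Label $A=\{1,\dots,m\}$. After a M\"obius change of $\zeta$ and a choice of integration constant, we have $\zeta_1=\infty$, $\zeta_2=0$ and
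\begin{equation}
X=\zeta+X_0+\sum_{a\ge2}\frac{r_a}{\zeta-\zeta_a},\qquad
\phi=u_1X+\sum_{a\ge2}\frac{(u_a-u_1)r_a}{\zeta-\zeta_a}.
\label{normalform}
\end{equation}
Let $\M$ be the variety of complex data $(u_a,X_0,r_a,\zeta_a,\zeta_i)$ in this normal form subject to the following conditions. The $u_a$ are distinct, the $\zeta_a$ are distinct, $r_a\ne0$, $\zeta_i\ne\zeta_a$, and $\prod_i(\zeta-\zeta_i)\,\phi'/X'$ is a polynomial. The last condition is closed, and the $\zeta_i$ may coincide with each other. Define $\pi:\M\to\C^{m+n}$ by $\pi=(u_a,X(\zeta_i))$, and write $Y=\phi'/X'$.

\emph{The fibres of $\pi$ are finite.} Take an arc in a fibre, let a dot denote the derivative at a general point of the arc, and consider $h=\dot\phi-Y\dot X$. At $\zeta_a$ the function $h$ is regular, since $\phi-u_aX$ is regular, $Y-u_a$ has a double zero, and $\dot X$ has at most a double pole. If $X-t_i$ vanishes to order $l$ at $\zeta_i$ along the arc, then $\dot X$ vanishes there to order at least $l-1$, while $Y$ has a pole of order at most $l-1$. So $h$ has no poles. By \eqref{normalform} it vanishes at infinity, hence $h=0$.

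Now $h$ is the derivative of $\phi$ at fixed $X$. The plane curve $\Gamma$ parametrized by $(X,\phi)$ is therefore constant along the arc. The parametrization is birational, since the poles are simple and the slopes $u_a$ are distinct. It is then fixed by the normal form, and so are the points $\zeta_i\in X^{-1}(t_i)$. The arc is constant.

It follows that $\dim\M\le m+n$. Our data over $\K$ form a rational section of $\pi$, and the closure $\M_0$ of its image is an irreducible component of $\M$. The map $\pi:\M_0\to\C^{m+n}$ is birational with finite fibres. By Zariski's main theorem it is an open immersion. In particular, \emph{the $\zeta_i$ are holomorphic functions of $(u,t)$ near every point of $\M_0$.} We now contradict this.

Take a general point of $\M_0$, lying on no other component. The dual curve of $\Gamma$ is parametrized by $(Y,\phi-XY)$. This parametrization has degree $n$ and derivative $(dY,-X\,dY)$. Since $2n-2>m$, the form $dY$ has a zero $\zeta^*$ in addition to simple zeros at the $\zeta_a$, counted with multiplicity. The derivative of the dual parametrization vanishes at $\zeta^*$, and this property is projectively invariant.

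Apply to $\Gamma$ a general projective transformation close to the identity. We stay in $\M_0$, and the tangent line at $\zeta^*$ now meets the line at infinity at a general point. Hence $Y^*=Y(\zeta^*)$ is a critical value of $Y$ different from $0$, $\infty$ and all $u_a$.

Next replace $(X,\phi)$ by $(X-\epsilon\phi,\phi)$, for $\epsilon\ne1/u_a$. Then $Y$ becomes $Y/(1-\epsilon Y)$. The new slopes are $u_a/(1-\epsilon u_a)$, and the new points $\zeta_i(\epsilon)$ are the roots of $Y=1/\epsilon$. The normal form is restored by rescaling $\zeta$ by $1-\epsilon u_1$. Continue these data along a general path from $\epsilon=0$ to $\epsilon^*=1/Y^*$. They stay in $\M_0$ by analytic continuation, and they converge to a point of $\M_0$.

The new times $t_i(\epsilon)=X(\zeta_i(\epsilon))-\epsilon\phi(\zeta_i(\epsilon))$ have bounded derivatives $-\phi(\zeta_i(\epsilon))$ near $\epsilon^*$. So $(u,t)$ differs from its limit by $O(\epsilon-\epsilon^*)$. But some $\zeta_i(\epsilon)-\zeta^*$ is of exact order $(\epsilon-\epsilon^*)^{1/l}$ with $l\ge2$. This is the required contradiction.
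\end{proof}

\begin{theor}\label{growing}
If $\rho\ge1$, then $m=n=2$, $\deg F_{ai}=2$, and $q/z,\,p/z\to\frac12$ at infinity.
\end{theor}

\begin{proof}
Call an arrow \emph{leading} if equality holds in \eqref{balanced}. Let $\bar\gamma_{vw}$ be the top homogeneous component of $\tilde\gamma_{vw}$ for a leading arrow, and zero otherwise. Put $\bar F_{vw}=\bar\gamma_{vw}\bar\gamma_{wv}$.

\emph{Step 1: clusters.} For a leading arrow $v\to w$, equation \eqref{darboux} and $(*)$ give $\deg(\mu^r_v-\mu^r_w)\le\rho$ for every $r$. If $v\to r\to w$ are leading and $v\ne w$, then $\partial_r\log\gamma_{vw}$ therefore has degree $\le\rho$, and \eqref{darboux} shows that $v\to w$ is leading. For a leading arrow we obtain
\begin{equation}
\bar\gamma_{vr}\bar\gamma_{rw}=(\bar\mu^r_v-\bar\mu^r_w)\,\bar\gamma_{vw}\qquad(r\ne v,w),
\label{leading}
\end{equation}
where $\bar\mu^r_v$ is the component of degree $\rho$ of $\mu^r_v$.

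The relation ``$v=w$ or $\deg F_{vw}=2\rho$'' is thus an equivalence. We call its classes \emph{clusters}. They do not depend on the $d_v$, and leading arrows partially order them. A cycle of mean degree $\rho$ consists of leading arrows, so some cluster has more than one vertex.

Every such cluster meets both $A$ and $I$. Indeed, suppose it contains $a$ and $b$. Euler's identity and \eqref{homog} give $\E'\bar F_{ab}=(\rho+1)\bar F_{ab}\ne0$. So for some $i$ the function $\partial_iF_{ab}=\partial_bF_{ai}$ has degree $2\rho-1$. Then $\deg F_{ai}=2\rho$, and $i$ lies in the cluster. The case of two vertices in $I$ is symmetric.

\emph{Step 2: the curve of a cluster.} Let $C$ be such a cluster and fix $k\in C\cap I$. For $v\in C\setminus\{k\}$ put $\zeta_v=\bar\mu^k_v$ and $c_v=\bar F_{kv}\ne0$, and put $\zeta_k=\infty$. By \eqref{leading} the $\zeta_v$ are distinct and
\[
\bar\gamma_{vw}=\bar\gamma_{vk}\bar\gamma_{kw}/(\zeta_v-\zeta_w)\qquad(v,w\neq k).
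\]
Define $\chi_k(\zeta)=\zeta$, and $\chi_r(\zeta)=c_r/(\zeta-\zeta_r)$ for the other $r\in C$. Then
\begin{equation}
\frac{\bar\gamma_{vr}\bar\gamma_{rw}}{\bar\gamma_{vw}}=\chi_r(\zeta_v)-\chi_r(\zeta_w),\qquad
\bar F_{vr}=c_v\,\chi_r'(\zeta_v)\quad(v\ne k).
\label{chi}
\end{equation}
Put $X=X_0-\sum_{a\in C}\chi_a$ and $Y=Y_0+\sum_{i\in C}\chi_i$. The terms of degree $2\rho$ in \eqref{margins} give $dX(\zeta_i)=dY(\zeta_a)=0$; for $i=k$ this is the relation $\sum_{a\in C}c_a=0$. The terms of degree $2\rho$ in \eqref{gamma} give, for suitable $X_0$ and $Y_0$,
\[
X(\zeta_i)=\delta\, t_i,\qquad Y(\zeta_a)=\delta\, u_a,
\]
where $\delta=1$ if $\rho=1$ and $\delta=0$ if $\rho>1$.

Let $m_C=|C\cap A|$ and $n_C=|C\cap I|$. If $\delta=0$, counting zeros of $X$ and $Y$ gives $2n_C\le m_C$ and $2m_C\le n_C$, which is impossible. Hence $\rho=1$. Fix the times outside $C$ at general values and apply Lemma \ref{curve}. It gives $C=\{a,b,i,j\}$.

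In a coordinate with $\zeta_a=0$, $\zeta_b=\infty$ and $\zeta_i=1$, conditions \eqref{XY} now give $\zeta_j=-1$ and
\begin{equation}
X=\frac{t_i+t_j}2+\frac{t_i-t_j}4\Big(\zeta+\frac1\zeta\Big),\qquad
Y=\frac{u_a+u_b}2+\frac{u_b-u_a}2\,\frac{\zeta^2+1}{\zeta^2-1}.
\label{conic}
\end{equation}
Consequently, at any $\K$-point $\zeta$ other than the $\zeta_v$, both $(X-t_i)(X-t_j)$ and $(Y-u_a)(Y-u_b)$ are nonzero squares in $\K$, and
\begin{equation}
(X-t_i)(X-t_j)(Y-u_a)(Y-u_b)=\tfrac1{16}(t_i-t_j)^2(u_a-u_b)^2 .
\label{quartic}
\end{equation}

\emph{Step 3: $C=V$.} Suppose not. Since the solution is rooted, some arrow leaves or enters $C$. We treat a leaving arrow; the other case is the same with arrows reversed. Increase all $d_v$, $v\in C$, by the largest common amount compatible with \eqref{balanced}. Then a leading arrow leaves $C$. Choose a cluster $C'$ immediately after $C$ in the partial order. All arrows from $C$ to $C'$ are leading, and no third cluster lies between them.

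Return to the coordinate with $\zeta_k=\infty$. By \eqref{leading}, $\zeta_*=\bar\mu^k_w$ is independent of $w\in C'$ and differs from all $\zeta_v$, $v\in C$. The first formula in \eqref{chi} holds for $w\in C'$ with $\zeta_w=\zeta_*$. Put $(x_0,y_0)=(X(\zeta_*),Y(\zeta_*))\in\K^2$, and take the leading terms of \eqref{gamma} for pairs with one index in $C$ and one in $C'$.

If $C'=\{b'\}\subset A$, we get $y_0=u_{b'}$. If $C'=\{j'\}\subset I$, we get $x_0=t_{j'}$. Both are impossible, since neither $(u_{b'}-u_a)(u_{b'}-u_b)$ nor $(t_{j'}-t_i)(t_{j'}-t_j)$ is a square.

So $C'=\{a',b',i',j'\}$. Let $X^\circ,Y^\circ$ be its functions from Step 2, and let $\zeta_*^\circ$ be the point of its curve defined by $C$ in the same way. Then \eqref{gamma} gives
\[
u_a-u_{a'}=\big(u_a-Y(\zeta_*)\big)+\big(Y^\circ(\zeta_*^\circ)-u_{a'}\big).
\]
Hence $y_0=Y^\circ(\zeta^\circ_*)$, and likewise $x_0=X^\circ(\zeta_*^\circ)$.

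It follows that $(y_0-u_a)(y_0-u_b)(y_0-u_{a'})(y_0-u_{b'})$ is a square in $\K$. A curve of genus one admits no nonconstant rational parametrization, so $y_0\in\C(u)$. Likewise $x_0\in\C(t)$. Now \eqref{quartic} forces $(x_0-t_i)(x_0-t_j)/(t_i-t_j)^2$ to be constant. Thus $x_0=\lambda t_i+(1-\lambda)t_j$ with $\lambda\in\C$. The same holds with $t_{i'},t_{j'}$, a contradiction.

Therefore $m=n=2$ and $\deg F_{ai}=2$. By \eqref{chi} and \eqref{conic}, $\bar\gamma_{ai}\bar\gamma_{ib}/\bar\gamma_{ab}=(u_a-u_b)/2$, that is, $\q\to\frac12$. The first equation in \eqref{PV} then gives $p/z=\p/\xi\to\frac12$.
\end{proof}

\subsection{Bounded solutions and their trees}

\begin{theor}\label{bounded}
If $\rho<1$, the solution has type $(T,f)$ for a spanning tree $T$. It is determined by $T$ and the parameters.
\end{theor}

\begin{proof}
Put $\nu_v=\E\log g_v$ and $N_{ai}=\nu_a-\nu_i-u_at_i$. Equations \eqref{euler} read
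\begin{equation}
(\E+N_{ai}-\kappa_a)\tilde Q_{ai}=-(\tilde Q\tilde P\tilde Q)_{ai},\qquad
(\E-N_{ai}+\kappa_a)\tilde P_{ia}=(\tilde P\tilde Q\tilde P)_{ia}.
\label{gauged}
\end{equation}
Call the edge $\{a,i\}$ \emph{tight} if $\deg N_{ai}<2$. The alternating sum of the $N_{ai}$ around a cycle is a nonzero quadratic form. So the tight edges form a forest $T$.

Give each arrow between $A$ and $I$ the length $1-\deg\gamma_{vw}>0$. By \eqref{gauged}, an arrow on a non-tight edge is at least as long as some walk of three arrows with the same ends. Each of these three is strictly shorter. By induction on length, every arrow between $A$ and $I$ is at least as long as some walk along tight edges with the same ends.

Since the solution is rooted, $T$ is therefore a spanning tree, and each of its edges carries the arrow towards the root. Moreover, for every entry of $Q$ or $P$,
\begin{equation}
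1-\deg\gamma_{vw}\ \ge\sum_{r\to s}(1-\deg\gamma_{rs}),
\label{path}
\end{equation}
the sum being over the tree path from $v$ to $w$. In particular, if $\{a,i\}\notin T$ and $F_{ai}\ne0$, then $\deg F_{ai}<\deg F_e$ for every edge $e$ on the tree path from $a$ to $i$.

Removing an edge $e$ splits $T$ in two. Summing \eqref{margins} over one part gives
\begin{equation}
f_e=F_e+\sum\pm F_{ai},
\label{cut}
\end{equation}
the sum being over the edges outside $T$ that join the two parts. Its nonzero terms have lower degree than $F_e$. So either $f_e=0$ and $F_e\equiv0$, or $\deg F_e=0$ and $\deg(F_e-f_e)<0$.

Now pass to the gauge in which $g_o=1$ and the entry towards the root on each edge of $T$ equals $1$. The opposite entry is then $F_e$. Inequality \eqref{path} is gauge invariant, so the entries of $\tilde Q,\tilde P$ outside $T$ have degree $\le-2$. The Hamilton equations for the entries equal to $1$ give $\deg(\mu_v^r-\partial_rG_v)<0$. The solution has type $(T,f)$.

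For those same entries, \eqref{gauged} expresses $N_e$, $e\in T$, as a polynomial in the entries of $\tilde Q,\tilde P$. Summing along tree paths, we find for an edge outside $T$ that $N_{ai}$ equals
\[
\Delta_{ai}=G_a-G_i-u_at_i\neq0
\]
plus such a polynomial. Hence, outside $T$,
\begin{equation}
\tilde Q_{ai},\ \tilde P_{ia}=\Delta_{ai}^{-1}\times\big(\text{a polynomial in the entries and their $\E$-derivatives}\big).
\label{rec}
\end{equation}
These polynomials have constant coefficients that depend only on $T$ and the parameters. All entries have degree $\le0$ and $\deg\Delta_{ai}=2$. So \eqref{rec} and \eqref{cut} determine all homogeneous components recursively.
\end{proof}

\subsection{The exclusion rule}

\begin{theor}\label{exclusion}
The tree in Theorem \ref{bounded} is admissible.
\end{theor}

\begin{proof}
\emph{Step 1: removing zero flows.} On each edge with $f_e=0$ apply \eqref{laplace} once, with the arrow towards the root as pivot. By Lemma \ref{shift} the zero becomes $\pm1$, with the sign that our convention assigns to it. The new solution is rational and has the same tree. It has $\rho<1$ by Theorem \ref{growing}. So we may assume $f_e\ne0$ on all of $T$. We use the gauge from the proof of Theorem \ref{bounded}.

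\emph{Step 2: removing leaves.} Let $v$ be a leaf of $T$ and let $x_v\to\infty$. For an edge outside $T$, the form $\Delta_{ai}$ involves $x_v$ exactly when the edge contains $v$. By induction on \eqref{rec} and \eqref{cut}, every homogeneous component of every entry has a finite limit. The limit is zero for the entries at $v$ outside $T$.

The same holds for the entries themselves. Indeed, let $h=N/D$ with polynomials $N,D$, and suppose all components $h_l$ of $h$ have finite limits. Each component of $N$ is a finite sum of products $D_kh_l$. So the degree of $N$ in $x_v$ does not exceed that of $D$. Comparing top coefficients in $x_v$ shows that $\lim h$ is a rational function with components $\lim h_l$.

In the limit of \eqref{gauged} for edges not containing $v$, the only surviving terms through $v$ are multiples of the flow on the leaf edge. They are absorbed into $\kappa$ or $\nu$ at the neighbour of $v$. The limits therefore satisfy \eqref{gauged} and \eqref{margins} on $V\setminus\{v\}$, with the tree $T\setminus\{v\}$, the same flows on its edges, and the same degree bounds.

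Repeating this, we reduce $T$ to any given path $a-j-b-i$ of three edges. Then $\Delta_{ai}=-\xi$, and by \eqref{rec} the entries are rational functions of $\xi$ alone. We obtain a rational solution of \eqref{PV} with
\[
\q=\theta_i/\xi+O(\xi^{-2}),\qquad \p=\kappa_a+O(\xi^{-1}).
\]
The three numbers in \eqref{adm} are
\[
h_1=\kappa_a,\qquad h_2=\theta_i-\kappa_b=\kappa_a-\theta_j,\qquad h_3=\theta_i ,
\]
and they are nonzero.

\emph{Step 3: residues.} We finish with the usual residue argument for Painlev\'e equations, as in \cite{KLM}. Put
\[
\mathcal H=\q(1-\q)\p(\xi-\p)+(\Theta\q-\theta_i)\p-\kappa_a\xi\q .
\]
Then $\mathcal H'=\q(1-\q)\p-\kappa_a\q$ and $\mathcal H(\infty)=-\kappa_a\theta_i$. By the first equation in \eqref{PV}, $\q$ and $\p$ have no common pole.

Let $\xi_0\ne0$. At a pole of $\q$, the second equation gives $\p(\xi_0)=0$ or $\p(\xi_0)=\xi_0$. The first then shows that the pole is simple, with residue $1$ or $-1$ respectively. From $\mathcal H'$ we see that $\mathcal H/\xi$ is regular in the first case and has residue $1$ in the second. At a pole of $\p$, the product $\q(1-\q)\p$ is regular. Then $\p/\xi$ has residue $\pm1$ and $\mathcal H$ is regular. The residue theorem for $\q$, $\p/\xi$ and $\mathcal H/\xi$ thus gives
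\begin{equation}
\theta_i-\operatorname{Res}_0\q\in\Z,\qquad \kappa_a-\p(0)\in\Z,\qquad \mathcal H(\infty)-\mathcal H(0)\in\Z_{\ge0},
\label{residues}
\end{equation}
provided that $\p$ and $\mathcal H$ are regular at $0$, which we check next.

A pole of $\p$ at $0$ would force $\q(0)\in\{0,1\}$, and then the term $\p^2(2\q-1)$ could not be balanced. So $\p$ is regular. If $\q$ is regular and $\p(0)\ne0$, equations \eqref{PV} give $\p(0)\q(0)=-\theta_i$ and $\p(0)=\theta_j-\theta_i$.

If $\q$ has a pole at $0$, then $\p=c\,\xi+O(\xi^2)$. A multiple pole would force $c\in\{0,1\}$, and then $\q^2(\xi-2\p)$ could not be balanced. So $\q=r/\xi+O(1)$. The leading terms of \eqref{PV} give $r(1-2c)=\Theta+1$ and $rc=-\kappa_a$. Together with \eqref{residues} this leaves three cases.

\begin{center}
\begin{tabular}{lccccc}
\toprule
at $\xi=0$ & $\operatorname{Res}_0\q$ & $\p(0)$ & $\mathcal H(0)$ & integers & $\mathcal H(\infty)-\mathcal H(0)$\\
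\midrule
regular, $\p(0)=0$ & $0$ & $0$ & $0$ & $h_1,h_3$ & $-h_1h_3$\\
regular, $\p(0)\ne0$ & $0$ & $\theta_j-\theta_i$ & $-\theta_i\theta_j$ & $h_2,h_3$ & $-h_2h_3$\\
pole of $\q$ & $\kappa_b-\kappa_a+1$ & $0$ & $-\kappa_a\kappa_b$ & $h_1,h_2$ & $-h_1h_2$\\
\bottomrule
\end{tabular}
\end{center}

The last column is nonnegative. So in each case two of $h_1,h_2,h_3$ are integers of opposite signs, which is \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $\rho\ge1$, apply Theorem \ref{growing}. If $\rho<1$, the solution has an admissible tree $T$ by Theorems \ref{bounded} and \ref{exclusion}. The solution built from $T$ in part (a) has $\deg F_{ai}\le0$, so it also has $\rho<1$. The two coincide by Theorem \ref{bounded}. Finally, a PV solution with $q/z,p/z\to\frac12$ has $F_{ai}\sim-\xi/8$, so it does not come from a tree.
\end{proof}

\section{Realization of solutions with degeneracy}
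\label{sec:degeneracy}

\subsection{The two-fold degeneracy of PV}

For $m=n=2$, the matrices with row sums $\kappa$ and column sums $\theta$ form a line. Each of the four trees corresponds to the point where one entry vanishes. In the coordinate $f_{ai}+\alpha_1/2$ these points are
\begin{equation}
0,\qquad \tfrac12\alpha_1,\qquad \tfrac12(\alpha_1+\alpha_2),\qquad \tfrac12(\alpha_1+\alpha_2+\alpha_3).
\label{four}
\end{equation}
The shift by $\varepsilon$ breaks ties among them. For a given tree, the list \eqref{adm} consists, up to a common sign, of the differences between the other three points and its own point.

A tree is therefore admissible exactly when its point has, on each side, another point at integer distance. There are two admissible trees if all four points are congruent modulo $\Z$, one if exactly three are, and none otherwise.

So \emph{equations \eqref{PVqp} have two rational solutions exactly when all $\alpha_k$ are even integers, and they never have more.} This contains both parameter families of \cite{AGLZ1} and agrees with the bound of \cite{KLM}.

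\begin{exmp}
For $\alpha=(10,-2,-2,-4)$, treated in \cite{AGLZ1}, the points \eqref{four} are $0,5,4,3$. The two solutions belong to the inner points $4$ and $3$, that is, to the trees that omit $\{a,j\}$ and $\{b,j\}$.
\end{exmp}

\subsection{Transportation polytopes and a closed expression}

\begin{cor}\label{polytope}
Let $\kappa_a,\theta_i$ be non-resonant positive integers. The rational solutions correspond one-to-one to the vertices of the transportation polytope
\[
\Big\{f\in\mathbb R^{m\times n}:\ f_{ai}\ge0,\ \ \sum_if_{ai}=\kappa_a,\ \ \sum_af_{ai}=\theta_i\Big\}.
\]
Moreover, for constants $c_{ia}$ put
\begin{equation}
\tau=\det\Big[c_{ia}\,\partial_{t_i}^{\,k}\partial_{u_a}^{\,l}\,e^{-u_at_i}\Big]_{(i,k),(a,l)},\qquad 0\le k<\theta_i,\quad0\le l<\kappa_a ,
\label{tau}
\end{equation}
and let $\tau^{ia}$ be this determinant bordered by the row $(i,\theta_i)$ and the column $(a,\kappa_a)$. For general $c$,
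\begin{equation}
P_{ia}=\tau^{ia}/\tau,\qquad Q_{ai}P_{ia}=-\partial_a\partial_i\log\tau
\label{closed}
\end{equation}
is a solution with the given parameters. Setting $c_{ia}=1$ on the support of a vertex and $c_{ia}=0$ elsewhere gives the rational solution of that vertex.
\end{cor}

\begin{proof}
All flows on tree edges are nonzero integers. If they are all positive, \eqref{adm} holds. If $f_{bj}<0$, then $\kappa_b>0$ and $\theta_j>0$ provide tree edges with $f_{bi}>0$ and $f_{aj}>0$, and \eqref{adm} fails on the path $a-j-b-i$. So the admissible trees are those with positive flow, and these flows are the vertices of the polytope \cite{KW}. In the case $m=n=2$ there are admissible trees, so no Umemura solution occurs.

For any $c$, the pair $Q=0$, $P_{ia}=c_{ia}e^{-u_at_i}$ solves \eqref{ham}. For $c$ supported on a tree with positive flow it is the seed \eqref{seed}. Apply the sequence of shift operators prescribed by that tree. The pivots are nonzero for this special $c$, hence also for general $c$.

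We claim that \eqref{closed} holds at each stage, with $\kappa,\theta$ the current parameters, up to the constant rescaling of $P_{ia}$ and $Q_{ai}$ by $(-1)^{\theta_i}$. It holds at the start, with $\tau=1$. On a bordered determinant, $\partial_i$ advances the last row of type $i$, and $\partial_a$ advances the last column of type $a$. So the four formulas in \eqref{laplace} that give the new entries of $P$ are Jacobi's identity for determinants bordered by two rows and two columns. The new $F_{ai}$ are given by \eqref{toda}. This proves the claim by induction.
\end{proof}

For PV the polytope is a segment, and its two ends are the two degenerate solutions. In general the degeneracy grows rapidly.

\begin{exmp}
Let $n=m+1$, $\kappa_a=m+1$ and $\theta_i=m$. In a tree with positive flow every $a$ has at least two neighbours, hence exactly two, since there are $2m$ edges. Such trees are the trees on the vertex set $I$ with edges labelled by $A$. Each of them has positive flow: an edge that cuts off $l\le m$ vertices of $I$ and $l-1$ vertices of $A$ carries $m+1-l$. By Cayley's formula there are exactly
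\[
m!\,(m+1)^{m-1}
\]
rational solutions with these parameters. This is $6$ for $m=2$ and $96$ for $m=3$.
\end{exmp}

\begin{exmp}
Let $A=\{a,b\}$, $\theta_i=2$, $\kappa_a=1$ and $\kappa_b=2n-1$. The polytope is a simplex with $n$ vertices. With $u=u_a-u_b$ and $c_{ib}=1$, the determinant \eqref{tau} is a confluent divided difference, proportional to
\[
e^{-2u_b\sum_it_i}\prod_{i<j}(t_i-t_j)^4\;\sum_kc_{ka}\,\frac{e^{-ut_k}}{\prod_{j\ne k}(t_k-t_j)^2}\Big(u+\sum_{j\ne k}\frac2{t_k-t_j}\Big).
\]
Keeping a single term gives all the rational solutions, one for each $k\in I$:
\[
Q_{ai}P_{ia}=\delta_{ik}-\partial_u\partial_{t_i}\log\Big(u+\sum_{j\ne k}\frac2{t_k-t_j}\Big).
\]
\end{exmp}

\subsection{The maximal degeneracy for $m=2$}

\begin{cor}
For $m=2$ and $n\ge2$, the largest number of rational solutions with the same parameters is
\[
B_n=\Big\lceil\frac n2\Big\rceil\binom n{\lfloor n/2\rfloor}=2,\ 6,\ 12,\ 30,\ \dots
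\]
\end{cor}

\begin{proof}
A Umemura solution is alone for its parameters, so we count admissible trees. A tree is given by the unique $k\in I$ joined to both $a$ and $b$, and by the set $J\subset I\setminus\{k\}$ of the other neighbours of $a$. We view it as the edge of the $n$-cube from $J$ to $J\cup\{k\}$.

Put $\ell(J)=\kappa_a-\sum_{j\in J}\theta_j$, with signs read after the shift by $\varepsilon$. Then $f_{ak}=\ell(J)$ and $f_{bk}=-\ell(J\cup\{k\})$. Condition \eqref{adm} says that for each $j\neq k$ the list
\[
\ell(J),\quad\ell(J\cup\{k\}),\quad\mp\theta_j\qquad(\text{upper sign for }j\in J)
\]
contains integers of both signs.

This holds if the first two numbers are integers of opposite signs. The edge is then cut by the hyperplane $\operatorname{Re}\ell=0$. By O'Neil's theorem \cite{ONeil}, a hyperplane cuts at most $B_n$ edges of the $n$-cube.

Suppose that a tree of another kind is admissible. At least one of its first two numbers is an integer, and the integers among them have one sign, say positive. Then $\theta_j$ is a positive integer for $j\in J$ and a negative integer for $j\notin J\cup\{k\}$. On each of the two facets transversal to our edge, the values of $\ell$ are congruent modulo $\Z$ and are smallest on that edge. So all integer values of $\ell$ on the cube are positive. There are then no trees of the first kind, and each admissible tree is determined by its $k$. This gives at most $n\le B_n$ trees.

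The bound is attained for $\theta_i=2$ and $\kappa_a=2l+1$ with $l=\lfloor(n-1)/2\rfloor$. All $n\binom{n-1}{l}=B_n$ trees with $|J|=l$ are then admissible.
\end{proof}

\section{Discussion and Outlook}
\label{discussion}\label{sec:discussion}

Outside the Umemura family, non-uniqueness has a single cause. The parameters fix only the row and column sums of the limit of $Q_{ai}P_{ia}$, and several admissible trees can realize the same sums. The divergences found in \cite{AGLZ1} have a simple counterpart here: a shift operator cannot act when its pivot vanishes.

It was remarked in \cite{AGLZ1} that degenerate solutions of a nonlinear equation are not expected to superpose. Corollary \ref{polytope} shows that, for its parameters, they do so at the level of the matrix in \eqref{tau}. This matrix is linear in the constants $c_{ia}$, and the resulting family of solutions, rational in the times and in the $e^{u_at_i}$, contains all the rational ones.

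The use of spanning trees was suggested by the graph description of \eqref{ham} in \cite{Boalch}, and by the fact that spanning trees index the torus fixed points of toric hyperk\"ahler quiver varieties \cite{HS}. Neither enters the proofs. Determinants such as \eqref{tau} are of the familiar Wronskian type for multicomponent KP solutions. What is new is the completeness statement and the resulting count.

We have not treated residues of higher rank, nor algebraic solutions that are not rational. The proof of Theorem \ref{growing} suggests looking for the latter among the rational plane curves that Lemma \ref{curve} excludes. The dressing chains of even period proposed in \cite{AGLZ1} are a different extension of PV, and our theorem does not cover them.

\end{document}
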